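\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\newcommand{\eR}{\mathbb{R}}
\newcommand{\hS}{\mathscr{S}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{A short proof that anti de Sitter space\\
is a solvable symmetric black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claessens and Detournay showed that, for $l\geq3$, the closed orbits of two
opposite Iwasawa subgroups of $\SO(2,l-1)$ form the singularity of a black hole
in $AdS_l$. We prove this theorem by linear algebra. All the orbits, open and
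closed, come from one formula for a unipotent isometry that sends one given
point to another. The horizon comes from the intermediate value theorem and one
explicit light ray. As a complement, we determine the interior and the horizon
in every dimension.
\end{abstract}

\section{Introduction}

\subsection{Black holes of BTZ type}

The BTZ black hole \cite{BTZ,BHTZ} has constant curvature, so its singularity
is not detected by any curvature invariant. It is a prescribed subset of the
space, and what matters is whether light can avoid it. We use the following
notions from \cite[chapter 1]{These}.

\begin{definition}
Let $M$ be a time oriented Lorentzian manifold with a subset $\hS$, the
\textbf{singularity}. A point is \textbf{interior} if every future light ray
issued from it meets $\hS$, and \textbf{exterior} otherwise.\footnote{A ray
contains its starting point. The displayed formula of \cite[definition
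1.3]{These} has ``time-like''; the surrounding definitions and the proof given
there all concern light-like rays.} The set of interior points is denoted by
$BH$, and its boundary is the \textbf{event horizon}. One says that $\hS$
defines a \textbf{black hole} when $\hS\subsetneq BH\subsetneq M$.
\end{definition}

\subsection{Group setting}

Let $G=\SO_0(2,l-1)$, which acts on $AdS_l=\SO(2,l-1)/\SO(1,l-1)$. Choose a
Cartan involution $\theta$ and an Iwasawa decomposition $G=ANK$ associated with
it. Put $R=AN$ and $\overline R=\theta(R)$, and let $\hS$ be the union of the
closed orbits of $R$ and of $\overline R$. The following is the main theorem of
\cite{These} (theorem 1.2 there); see also \cite{CD}.

\begin{theorem}\label{ThoMain}
For $l\geq 3$, the space $AdS_l$ with singularity $\hS$ is a causal solvable
symmetric black hole. More precisely:
\begin{enumerate}
\item[(i)] the symmetric space $AdS_l$ has a $G$-invariant time orientation;
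\item[(ii)] each of $R$ and $\overline R$ has exactly four orbits, two open and
two closed;
\item[(iii)] $\hS\subsetneq BH\subsetneq AdS_l$, and the event horizon contains
a non singular point.
\end{enumerate}
\end{theorem}

The three items are proved in sections \ref{SecCausal}, \ref{SecOrbits} and
\ref{SubExist}. We quote one standard fact, and only in order to fix
coordinates: in a real semisimple Lie algebra, any two triples consisting of a
Cartan involution, a maximal abelian subspace of its $(-1)$-eigenspace and a
positive system of restricted roots are conjugate by an inner automorphism
\cite[chapter VI, \S2 and \S5]{Knapp}. Since $G$ preserves the metric and the
time orientation, it suffices to treat one choice of $(\theta,A,N)$.

\subsection{Earlier work}

The proof in \cite{These} finds the orbits in several steps. It establishes an
infinitesimal criterion for openness, reduces to a circle by the global Iwasawa
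decomposition, counts the orbits by a topological argument, and computes the
fundamental vector fields to get the equation of $\hS$. It then obtains light
rays by exponentiating nilpotent matrices and discusses the signs of their two
hitting times. The later proof in \cite{Structure} follows a similar plan, with
root space and Killing form computations in place of matrices.
D\'{\i}az-Ramos, Kashani and Vanaei \cite[section 4]{DKV} determine the orbits
of $N$ and of the parabolic subgroups on anti de Sitter space from explicit
matrices, by exhibiting an exponential that joins two points. Their proposition
4.1 already labels the $N$-orbits by the functions called $f_1,f_2$ below.

Here the work on orbits is done by lemma \ref{LemTransport}. It needs no matrix
and no tangent space to an orbit, and it treats open and closed orbits at once.
The isometries in that lemma are the classical Eichler transformations, whose
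use for moving vectors of a quadratic space is standard
\cite[\S3]{Eichler}, \cite[section 3]{GHS}. For the horizon we use the test
circle of \cite{CD}, but the hitting times are no longer needed. Our
contribution is this shorter route; the statements themselves are known.

\section{Causality and light rays}\label{SecCausal}

Write the points of $\eR^{2,l-1}$ as $p=(u,t,x,y,z)$ with $z\in\eR^{l-3}$, denote
the basis vectors by $\partial_u,\partial_t,\ldots$, and set
\[
\scal pp=u^2+t^2-x^2-y^2-|z|^2 .
\]
As usual, $[g]\mapsto g\partial_u$ identifies $AdS_l$ with the hyperboloid
$\scal pp=1$. Up to a constant factor, the metric is the restriction of
$\scal\cdot\cdot$ to the tangent spaces $p^\perp$.

The tangent field $T_p=(t,-u,0,0,0)$ satisfies $\scal{T_p}{T_p}=u^2+t^2>0$, so it
defines a time orientation: a light-like vector $v$ at $p$ is future directed
when $\scal v{T_p}>0$. The group $G$ is connected and acts by isometries, hence
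it preserves this orientation. This proves (i).

If $v$ is light-like and tangent at $p$, then $\scal{p+sv}{p+sv}=1$ for all $s$.
This straight line lies in $AdS_l$ and has zero acceleration, so it is a
geodesic. The future light rays from $p$ are therefore the half-lines $p+sv$,
$s\geq0$, with $v$ future directed and light-like.

\section{Open and closed orbits}\label{SecOrbits}

\subsection{The Iwasawa group}

Let $\theta$ be conjugation by $J=\operatorname{diag}(-1,-1,1,\ldots,1)$, and let
$A$ be the group generated by the boosts of the $(t,y)$-plane and of the
$(u,x)$-plane. Consider the null vectors
\[
e_1=\partial_t+\partial_y,\qquad e_2=\partial_u+\partial_x,\qquad
\bar e_2=\partial_u-\partial_x,\qquad \bar e_1=\partial_t-\partial_y .
\]
The group $A$ multiplies $e_1$ and $e_2$ by arbitrary independent positive
factors. Its Lie algebra contains an element $Z$ with eigenvalues $2,1,0,-1,-2$
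on $e_1,e_2,\partial_{z_j},\bar e_2,\bar e_1$ respectively. We call a root
positive when it is positive on $Z$. Thus the Lie algebra $\mathcal N$ of $N$ is
the sum of the eigenspaces of $\ad Z$ with positive eigenvalue.

Define the skew operators
\[
(a\wedge b)\,p=\scal pa\,b-\scal pb\,a .
\]
The wedges of pairs of the above eigenvectors form a basis of
$\mathfrak{so}(2,l-1)$. Eigenvalues add, because
$[Z,a\wedge b]=Za\wedge b+a\wedge Zb$. The sum is positive exactly for
$e_1\wedge e_2$, $e_1\wedge\partial_{z_j}$, $e_1\wedge\bar e_2$ and
$e_2\wedge\partial_{z_j}$. In other words,
\begin{equation}\label{EqN}
\mathcal N=e_1\wedge W_1+e_2\wedge W_2,\qquad\text{where}\quad
W_1=e_1^\perp,\quad W_2=e_1^\perp\cap e_2^\perp .
\end{equation}

\subsection{The four orbits}

Put $f_1(p)=\scal p{e_1}=t-y$ and $f_2(p)=\scal p{e_2}=u-x$.

\begin{lemma}\label{LemTransport}
Let $i\in\{1,2\}$, and let $p,q\in AdS_l$ satisfy $q-p\in W_i$ and
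$f_i(p)\neq0$. Then
\[
e^Xp=q\qquad\text{for}\qquad X=e_i\wedge\frac{q-p}{f_i(p)}\in\mathcal N .
\]
\end{lemma}

\begin{proof}
The vector $e_i$ is null and orthogonal to $q-p$, so
\[
Xp\in q-p+\eR e_i,\qquad X(q-p)\in\eR e_i,\qquad Xe_i=0 .
\]
Hence $e^Xp=q+\lambda e_i$ for some real $\lambda$. Since $e^X$ is an isometry,
$1=1+2\lambda f_i(q)$. But $f_i(q)=f_i(p)\neq0$, so $\lambda=0$.
\end{proof}

\begin{proposition}\label{PropOrbits}
The orbits of $R$ in $AdS_l$ are the four sets
\[
U^\pm=\{\pm f_1>0\},\qquad C^\pm=\{f_1=0,\ \pm f_2>0\}.
\]
The sets $U^\pm$ are open and not closed, and the sets $C^\pm$ are closed.
\end{proposition}

\begin{proof}
If $f_1(p)=f_2(p)=0$, then $\scal pp=-|z|^2\neq1$. So the four sets, which
contain $\pm\partial_t$ and $\pm\partial_u$ respectively, partition $AdS_l$. For
the same reason $C^\pm=\{f_1=0,\ \pm f_2\geq0\}$, which is closed. The open set
$U^\pm$ is not closed, since it contains $(\cos\mu,\pm\sin\mu,0,0,0)$ for small
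$\mu>0$ but not for $\mu=0$.

By \eqref{EqN}, the elements of $\mathcal N$ kill $e_1$ and send $e_2$ into
$\eR e_1$. So $N$ preserves $f_1$, and it preserves $f_2$ on $\{f_1=0\}$. The
group $A$ multiplies $f_1$ and $f_2$ by arbitrary positive factors. Each of the
four sets is therefore $R$-invariant.

Let $p$ and $q$ belong to the same set. Take $i=1$ for $U^\pm$ and $i=2$ for
$C^\pm$. After moving $p$ by $A$, we have $f_i(p)=f_i(q)\neq0$. Then
$q-p\in W_i$, and lemma \ref{LemTransport} gives an element of $N$ which sends
$p$ to $q$.
\end{proof}

The orbits of $\overline R=JRJ$ are the images of these four sets under $J$, and
$J$ maps $\{t=y\}$ onto $\{t=-y\}$. This proves (ii), together with the
following equation for the singularity.

\begin{corollary}\label{CorSing}
The singularity is $\hS=\{p\in AdS_l\mid t^2-y^2=0\}$.
\end{corollary}

\section{Horizons}

\subsection{Existence}\label{SubExist}

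Let $p_\mu=(\cos\mu,\sin\mu,0,0,0)$ with $0<\mu\leq\pi/2$. None of these points
is singular. The tangent space at $p_\mu$ is the orthogonal sum of the line
spanned by the unit vector $T_{p_\mu}$ and the $(x,y,z)$-space. So the future
light rays from $p_\mu$ are
\[
s\mapsto(\cos\mu+s\sin\mu,\ \sin\mu-s\cos\mu,\ s\omega),\qquad s\geq0,
\]
where $\omega$ is a unit vector of the $(x,y,z)$-space.

Suppose that $\mu<\pi/2$. Along each of these rays, $t^2-y^2$ is positive at
$s=0$. It is non positive at $s=\tan\mu$, where $t=0$. Hence it vanishes
somewhere on the ray, and $p_\mu$ is interior.

For $\mu=\pi/2$, take $\omega=\partial_x$. The ray is $(s,1,s,0,0)$, on which
$t^2-y^2=1$. So $p_{\pi/2}$ is exterior.

Both inclusions $\hS\subset BH\subset AdS_l$ are thus strict. The non singular
point $p_{\pi/2}$ is exterior and is a limit of interior points, so it lies on
the horizon. This proves (iii) and completes the proof of theorem
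\ref{ThoMain}.\qed

\subsection{Characterization}

This subsection is a complement and is not needed for theorem \ref{ThoMain}.
Write $\xi=(x,z)$, so that the equation of $AdS_l$ reads
$(t^2-y^2)+(u^2-|\xi|^2)=1$.

\begin{proposition}\label{PropHorizon}
The non singular interior points form the non empty open set
\[
B=\{t^2>y^2,\ u^2>|\xi|^2,\ ut>0\}.
\]
The non singular part of the horizon is $\{u^2=|\xi|^2,\ ut\geq0\}$.
\end{proposition}

\begin{proof}
The map $-\mathrm{id}$ and the group $\SO_0(1,1)\times\SO_0(1,l-2)$, acting on
$(t,y)$ and on $(u,\xi)$, preserve $\hS$, $B$ and the time orientation. We use
them to normalize points. A point of $B$ can be brought to $y=0$, $\xi=0$,
$u>0$, $t>0$. It is then some $p_\mu$ with $0<\mu<\pi/2$, so it is interior.

Now let $p\notin B\cup\hS$. Write $p=(u,t,\rho\omega)$, with $\rho\geq0$ and
$\omega$ a unit vector of the $(x,y,z)$-space, and put
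\[
v=\big(u\rho+t,\ t\rho-u,\ (1+\rho^2)\omega\big).
\]
From $u^2+t^2=1+\rho^2$ we get $\scal pv=\scal vv=0$ and
$\scal v{T_p}=1+\rho^2>0$. We check that, once $p$ is normalized, the future
light ray $p+sv$ avoids $\hS$.
\begin{itemize}
\item If $t^2>y^2$, normalize to $y=0$, $t>0$, and take $\omega$ without
$y$-component. Since $p\notin B$, we have $u\leq\rho$. Then $t\rho\geq u$: this
is clear for $u\leq0$, and otherwise $t^2=1+\rho^2-u^2\geq1$. Along the ray, $y$
stays zero and $t$ stays positive.
\item If $t^2<y^2$, then $u^2-|\xi|^2>1$, and we normalize to $t=0$, $\xi=0$.
Now $\rho=|y|>0$ and $u^2=1+\rho^2$. Along the ray,
$|y(s)|=\rho+su^2>s|u|=|t(s)|$.
\end{itemize}
This proves the first assertion.

Since $\hS$ is closed and $B$ is open, the non singular part of the horizon
consists of the non singular limit points of $B$ that lie outside $B$. Such a
point has $t^2>y^2$, $u^2\geq|\xi|^2$ and $ut\geq0$. If $u^2>|\xi|^2$ it would
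lie in $B$, so $u^2=|\xi|^2$. Conversely, a point with $u^2=|\xi|^2$ and
$ut\geq0$ lies outside $B$ and has $t^2-y^2=1$. Replace $u$ by
$u+\varepsilon\operatorname{sign}(t)$ and rescale $(t,y)$ so as to stay on
$AdS_l$. As $\varepsilon\to0^+$, this gives points of $B$ converging to it.
\end{proof}

The cone $u^2=|\xi|^2$ is the horizon of the constant curvature black holes of
Ba\~nados \cite{Banados}. In the present setting it appears in \cite{CD} for
$l=3$ and in \cite{Horizon} for $l=4$, and \cite{Structure} studies the horizon
by induction on $l$. With the definition used here only the future half
$ut\geq0$ occurs. The other half is obtained by the time reversal $u\mapsto-u$.

\section{Conclusions and perspectives}

The theorem rests on two observations. The $R$-orbit of a point is determined by
the position and sign of the first non zero entry of $(f_1,f_2)$. A light ray is
a straight line, so it is trapped as soon as its $t$-coordinate is forced to
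vanish. The hypothesis $l\geq3$ provides the two spatial directions $x$ and $y$,
so that a ray can move along $x$ while $t^2-y^2$ stays constant.

Both observations use the linear model of $AdS_l$. They do not answer the
question raised in \cite{These} of which other semisimple symmetric spaces carry
such a black hole.

\end{document}
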